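\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\nn}{{\bf N}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\var}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RE}{\operatorname{Re}}

\title[The Frobenius-Nirenberg theorem with parameter]
{A linear proof of the Frobenius-Nirenberg theorem with parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

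\begin{abstract}
Nirenberg's complex Frobenius theorem provides local coordinates in which a
Levi-flat CR vector bundle is spanned by constant vector fields. Gong extended it
to families of finite smoothness by a Nash-Moser iteration, with a small loss of
regularity. We give a short proof of Gong's theorem. The complex coordinates are
obtained from one linear first-order system on a ball, and their dependence on the
parameter follows by taking difference quotients. No regularity is lost.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider a $\cC^1$ subbundle $S$ of the complexified tangent bundle of a domain
$D\subset\rr^N$. In the terminology of Gong~\cite{Go}, it is a \emph{Levi-flat CR
vector bundle} when $S+\ov S$ has constant rank and each of $S$, $S+\ov S$ contains
the brackets of its $\cC^1$ sections. We write the two ranks as $M+n$ and $M+2n$.
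The number $n$ is the \emph{CR dimension}. The model is the span of
\begin{equation}\label{model}
\pd_{\ov z_1},\dots,\pd_{\ov z_n},\ \pd_{t_1},\dots,\pd_{t_M}
\end{equation}
on $\cc^n_z\times\rr^M_t\times\rr^L_\xi$, where $L=N-2n-M$. Nirenberg~\cite{Ni}
proved that every smooth Levi-flat CR vector bundle is locally equivalent to the
model. This is the Frobenius theorem when $n=0$ and the Newlander-Nirenberg
theorem~\cite{NN} when $N=2n$.

For families we use the spaces of~\cite{Go}. Put $I=[0,1]$ and
$\nn=\{0,1,\dots\}$, and write $[r]$, $\{r\}$ for the integral and fractional parts
of $r$. A family of functions $u^\la(y)=u(y,\la)$ belongs to $\cC^{r,s}(\ov U)$ when
the derivatives
\begin{equation}\label{ders}
\pd_y^i\pd_\la^ju,\qquad i+j\leq r,\quad j\leq s,
\end{equation}
are continuous on $\ov U\times I$ and satisfy uniform H\"older conditions with
exponent $\{r\}$ in $y$ and exponent $\{s\}$ in $\la$. We agree that $\{\infty\}=0$,
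and a H\"older condition with exponent $0$ is void. A family of bundles is of class
$\cC^{r,s}$ when it has, near each point of $D\times I$, a frame with coefficients
of this class. We will assume that $1\leq r\leq\infty$ and that
\begin{equation}\label{rs}
s=0;\quad\text{or}\quad 1\leq s\leq r<\infty\ \text{and}\ \{s\}\leq\{r\};
\quad\text{or}\quad 1\leq s\leq r=\infty.
\end{equation}
These conditions make $\cC^{r,s}$ stable under composition. We prove the following.

\begin{thm}\label{main}
Let $r\geq1$ and $s$ satisfy \eqref{rs}. Let $\{S^\la\}$ be a $\cC^{r,s}$ family of
Levi-flat CR vector bundles in $D$, all of CR dimension $n$ and rank $M+n$. Every
$p\in D$ is the center of a ball $U$ carrying a family of diffeomorphisms
$\{F^\la\}\in\cC^{r,s}(\ov U)$ such that $F^\la_*S^\la$ is spanned by \eqref{model}
for all $\la\in I$.
\end{thm}

This contains the main theorem of~\cite{Go}, which we now state. The subscript in
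$r_-$ or $s_-$ means that the exponent can be replaced by any smaller one close to
it; see Remark~\ref{minus}.

\begin{cor}[{Gong~\cite[Theorem 1.3]{Go}}]\label{gong}
Let $r>1$ and $0\leq s\leq r$. A $\cC^{r,s}$ family of Levi-flat CR vector bundles
of constant rank and CR dimension is mapped to the model, near any given point, by a
family of diffeomorphisms $\{F^\la\}\in\cC^{1,0}$. This family can be chosen
\begin{enumerate}
\item[(i)] in $\cC^{\infty,s}$, if $r=\infty$ and $s\in\{0\}\cup[1,\infty]$;
\item[(ii)] in $\cC^{r_-,s}$, if $r>s+2\in\nn$ or if $s=0$;
\item[(iii)] in $\cC^{r_-,s_-}$, if $r\geq s+3\geq4$ and $\{r\}\geq\{s\}>0$, or if
$r=s$.
\end{enumerate}
\end{cor}

Let us recall the earlier proofs. Finite smoothness with parameters was studied by
Nijenhuis-Woolf~\cite{NW} for complex structures, and Hill-Taylor~\cite{HT} treated
rough Levi-flat structures. Gong's proof extends Webster's rapid
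iteration~\cite{We}. It uses homotopy formulae, Nash-Moser smoothing, and
interpolation inequalities for long compositions in $\cC^{r,s}$. Yao~\cite{Ya}
then showed that a structure of H\"older-Zygmund class $r>1$ has a normalizing map
of the same class. Thus for a single structure and $r\notin\nn$, the absence of loss
in Theorem~\ref{main} is Yao's result. Yao's proof develops the method of
Malgrange~\cite{Ma} and Street~\cite{St} for elliptic structures with parameters. It
solves a nonlinear elliptic system in bi-parameter Zygmund spaces, proves
analyticity with parameters, and ends with a holomorphic Frobenius theorem. We have
not found the case of integer $r$ in Theorem~\ref{main} in the literature. On the
other hand, we do not reprove the gain of a derivative for complex
structures~\cite{We,Go}, or Yao's results on the coordinate vector fields and on
structures rougher than $\cC^1$~\cite{Ya,Ya2}.

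Apart from one ordinary differential equation, our proof is linear. As
in~\cite{Ni,HT,Ya}, we first straighten the leaves of $S+\ov S$. This gives
commuting vector fields $Z_j$ on the unit ball, close to \eqref{model} and depending
on parameters. For a weight $\var$ that blows up at the boundary, the coordinate $f$
replacing $z_\alpha$ is determined, together with auxiliary functions $g_j$, by
\[
f-e^{2\var}\sum_j\ov Z_j(e^{-2\var}g_j)=z_\alpha,\qquad Z_jf=0,\qquad
Z_jg_k=Z_kg_j.
\]
Two features of this system give the regularity in the parameters. First,
differentiating it in a parameter costs only a power of the distance to the
boundary. Any number of such powers can be afforded, because $e^{-\var}z_\alpha$
vanishes there to infinite order. Second, the system involves no derivatives of the
coefficients of $Z_j$, so the variation of the coefficients need only be measured in
the supremum norm. The price is that $f$ is not quite the weighted Bergman
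projection of $z_\alpha$.

Several ideas used here are classical. The construction of first integrals by $L^2$
estimates with a convex weight is H\"ormander's~\cite{Ho2}, and
Lemmas~\ref{basic} and~\ref{exist} adapt the arguments of~\cite{Ho1,Ho2}. Inserting
further weights, as in Lemma~\ref{decay}, is a device of Agmon~\cite{Ag},
Donnelly-Fefferman~\cite{DF} and Berndtsson-Charpentier~\cite{BC}. Estimates of that
kind were applied to the parameter dependence of Bergman kernels by Chen~\cite{Ch}
and Marinescu-Xing~\cite{MX}; for smooth families of $\ov\pd$-Neumann problems see
Hamilton~\cite{Ha} and Upadrashta~\cite{Up}. Pairing the supremum norm of the
coefficients with an $L^q$ norm of the gradient goes back, for one complex variable,
to Ahlfors-Bers~\cite{AB}. Our contribution is the choice of the system and the
observation that it yields the full theorem by difference quotients.

Besides basic facts on ordinary differential equations and the Lax-Milgram lemma, we
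quote only the three standard results listed in section~\ref{sec4}. No version of
the Newlander-Nirenberg or Frobenius theorem is assumed.

Section~\ref{sec2} contains the lemma on difference quotients. In
section~\ref{sec3} we pass to the leaves. Sections~\ref{sec4} and~\ref{sec5} treat a
single structure on the ball. The parameters return in section~\ref{sec6}, and
section~\ref{sec7} completes the proof. The appendix checks the chain rule in
$\cC^{r,s}$.

\section{H\"older spaces and linear equations with parameter}\label{sec2}

The exponents $r,s$ are finite until section~\ref{sec7}. Let $K$ be a closed box in
a Euclidean space, possibly a point, and let $E$ be a Fr\'echet space. We define the
class $\cC^{r,s}(K;E)$ of maps $K\times I\to E$ by means of \eqref{ders}, imposing
the H\"older conditions in each continuous seminorm. Here any $r,s\geq0$ are
allowed, even $s>r$. For $r\geq1$,
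\begin{equation}\label{rec}
u\in\cC^{r,s}\iff u,\pd_yu\in\cC^{r-1,s}\ \text{ and, if $s\geq1$, }\
\pd_\la u\in\cC^{r-1,s-1}.
\end{equation}
Lowering $r$ or $s$ by an integer enlarges the class. By the Leibniz rule, the class
is preserved by continuous bilinear operations and by taking the reciprocal of a
function without zeros.

Let $J$ be compact. By uniform continuity and the mean value theorem, a function on
$J\times K\times I$ lies in $\cC^{r,s}(K;\cC^0(J))$ exactly when its derivatives
\eqref{ders} are jointly continuous and satisfy the H\"older conditions uniformly on
$J$. In the same way, for a ball $B$,
\begin{equation}\label{split}
\cC^{r,s}(\ov B\times K)\subset\cC^{r-k,s}(K;\cC^k(\ov B)),\qquad k=0,\dots,[r].
\end{equation}

The next lemma says that the solution of a linear equation with a uniform a priori
estimate is as regular as the data. The equation may be overdetermined. We write
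$\mu$ for a point of $K\times I$.

\begin{lemma}\label{linear}
Let $E,E'$ be Fr\'echet spaces and $Y$ a Banach space, all over $\rr$. Let
\[
T(A)w=T_0w+T_1(A,w),
\]
where $T_0\colon E\to E'$ is linear, $T_1\colon Y\times E\to E'$ is bilinear, and
both are continuous. Let $r,s\geq0$ and $A\in\cC^{r,s}(K;Y)$. Assume that for each
continuous seminorm $|\cdot|$ on $E$ there is a continuous seminorm $|\cdot|'$ on
$E'$ with
\begin{equation}\label{below}
|w|\leq|T(A_\mu)w|',\qquad w\in E,\quad\mu\in K\times I.
\end{equation}
If $g\in\cC^{r,s}(K;E')$ and $u\colon K\times I\to E$ is any map satisfying
$T(A_\mu)u_\mu=g_\mu$, then $u\in\cC^{r,s}(K;E)$.
\end{lemma}

\begin{proof}
We use induction on $[r]$, for all $s$ at once. By \eqref{below}, $u$ is bounded in
each seminorm. We have
\begin{equation}\label{diff}
T(A_\mu)(u_{\mu'}-u_\mu)=g_{\mu'}-g_\mu-T_1(A_{\mu'}-A_\mu,u_{\mu'}).
\end{equation}
By \eqref{below} again, $u$ inherits continuity and the H\"older conditions from $g$
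and $A$. This settles the case $r<1$.

Let $r\geq1$. Let $\pd$ be a first-order derivative in $y$ or, if $s\geq1$, in
$\la$. Let $\mu'$ tend to $\mu$ in the corresponding direction, and divide
\eqref{diff} by the increment. The right side converges in $E'$, so the difference
quotients of $u$ are Cauchy in $E$ by \eqref{below}. Hence $\pd u$ exists and
\[
T(A_\mu)\pd u=\pd g-T_1(\pd A,u).
\]
By induction $u\in\cC^{r-1,s}$. Thus the right side is in $\cC^{r-1,s}$ for
$\pd=\pd_y$ and in $\cC^{r-1,s-1}$ for $\pd=\pd_\la$. The induction hypothesis puts
$\pd u$ in the same class, and \eqref{rec} finishes the proof.
\end{proof}

We also need two routine facts, which are verified in the appendix.

\begin{lemma}\label{chain}
Let $r\geq1$ and $s$ satisfy \eqref{rs}, and let $K,K'$ be boxes.
\begin{enumerate}
\item[(i)] If $\{u^\la\}\in\cC^{r,s}(K')$, $\{G^\la\}\in\cC^{r,s}(K)$ and
$G^\la(K)\subset K'$, then $\{u^\la\circ G^\la\}\in\cC^{r,s}(K)$.
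\item[(ii)] Let $\{V^\la\}\in\cC^{r,s}(K')$ be real vector fields whose integral
curves starting in $K$ stay in the interior of $K'$ up to time one. Then their
time-one maps form a family in $\cC^{r,s}(K)$.
\end{enumerate}
\end{lemma}

\section{An initial normalization and the real Frobenius theorem}\label{sec3}

Put $d=2n+M$, $m=n+M$ and $x=(z,t)\in\cc^n\times\rr^M=\rr^d$. Let $B_a$ be the ball
$|x|<a$, and let $B=B_1$. We list the vector fields \eqref{model} as
$Z_1^0,\dots,Z_m^0$. To a complex matrix function $A=(A_{j\alpha})$ we associate
\begin{equation}\label{Zj}
Z_j=Z_j^0+\sum_{\alpha=1}^nA_{j\alpha}\pd_{z_\alpha},\qquad 1\leq j\leq m.
\end{equation}
We say that $A\in\cC^1(\ov B)$ is \emph{$\e$-admissible} if
\begin{equation}\label{adm}
|A|+|\nabla A|\leq\e,\qquad Z_jA_{k\alpha}=Z_kA_{j\alpha}\qquad\text{on }\ov B.
\end{equation}
Here $\nabla$ is the gradient in $x$. The second condition means that
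$[Z_j,Z_k]=0$.

\begin{prop}\label{reduce}
Let $\{S^\la\}$ and $p$ be as in Theorem~\ref{main}, and let $\e>0$. There are a box
$K\subset\rr^L$ centered at $0$ and diffeomorphisms $H^\la$ from a neighborhood of
$\ov B\times K$ into $D$, with $H^\la(0)=p$, such that the following hold.
\begin{enumerate}
\item[(i)] The family $\{(H^\la)^{-1}\}$ is of class $\cC^{r,s}$ in a fixed
neighborhood of $p$.
\item[(ii)] $S^\la$ is spanned by $H^\la_*Z_1,\dots,H^\la_*Z_m$, where
$A\in\cC^{r,s}(\ov B\times K)$ and $A(\cdot,\eta,\la)$ is $\e$-admissible for each
$(\eta,\la)\in K\times I$.
\end{enumerate}
The choice of $K$ and $H^\la$ does not depend on $r,s$.
\end{prop}

\begin{proof}
Take $p=0$. Since the ranks are constant, we have three continuous vector bundles
over $I$: the real vectors in the fiber $S_0^\la$, their orthogonal complement in
$S_0^\la$, and the real vectors orthogonal to $S_0^\la$. They have real rank $M$,
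complex rank $n$ and real rank $L$. As $I$ is an interval, they have continuous
frames. One real linear isomorphism, continuous in $\la$, sends these frames to
$\pd_t$, $\pd_{\ov z}$ and $\pd_\xi$. We approximate it by a polynomial in $\la$ and
use the latter as a change of coordinates. The class $\cC^{r,s}$ is preserved, and
all $S_0^\la$ are now as close to the model as we wish.

In a small neighborhood of $0$, independent of $\la$, the bundles $S^\la$ and
$S^\la+\ov{S^\la}$ then have unique frames of the form
\[
\tilde Z_j=Z_j^0+\sum_\alpha\tilde A_{j\alpha}\pd_{z_\alpha}+a_j\cdot\pd_\xi
\quad(j\leq m),\qquad X_i=\pd_{x_i}+b_i\cdot\pd_\xi\quad(i\leq d),
\]
with $|\tilde A|\leq\e/2$. For the second frame, note that the $x$-components of the
$\tilde Z_j$ and their conjugates span $\cc^d$, while $S^\la+\ov{S^\la}$ has rank
$d$. The $X_i$ are real by uniqueness, and all coefficients are in $\cC^{r,s}$ by
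Cramer's rule. The bracket $[\tilde Z_j,\tilde Z_k]$ is a section of $S^\la$ with no
component along $Z^0_1,\dots,Z^0_m$, so it vanishes. Likewise $[X_i,X_k]=0$. Thus
\begin{equation}\label{comm}
\tilde Z_j\tilde A_{k\alpha}=\tilde Z_k\tilde A_{j\alpha},\qquad X_ib_k=X_kb_i.
\end{equation}

We integrate the $X_i$ along rays, as in~\cite{Ne} and~\cite[section 4]{Go}.
Suppressing $\la$, consider
\[
\gamma'(\theta)=\sum_kx_kb_k(\theta x,\gamma(\theta)),\qquad0\leq\theta\leq1.
\]
Let $\Phi(x,\eta)=\gamma(1)$ for the solution with $\gamma(0)=\eta$, and let
$\Psi(x,\xi)=\gamma(0)$ for the solution with $\gamma(1)=\xi$. Both are of class
$\cC^{r,s}$ near $0$, by Lemma~\ref{chain} for the vector fields
$\pm\sum x_kX_k(x',\xi)$ in the variables $(x',\xi,x)$. The maps
$H(x,\eta)=(x,\Phi(x,\eta))$ and $(x,\xi)\mapsto(x,\Psi(x,\xi))$ fix the origin and
are inverse to each other near it. For the solution with $\gamma(0)=\eta$, put
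$w_i=\pd_{x_i}\gamma-\theta b_i(\theta x,\gamma)$. Then $w_i(0)=0$ and
\[
w_i'=\sum_kx_k(\pd_\xi b_k)w_i+\theta\sum_kx_k(X_ib_k-X_kb_i).
\]
By \eqref{comm}, $w_i=0$. At $\theta=1$ this says that $H_*\pd_{x_i}=X_i$.

Being a section of $S^\la+\ov{S^\la}$, $\tilde Z_j$ is the combination of the $X_i$
whose coefficients are its own $x$-components. Therefore $\tilde Z_j=H_*Z_j$ with
$A=\tilde A\circ H\in\cC^{r,s}$. By \eqref{comm},
$Z_jA_{k\alpha}=(\tilde Z_j\tilde A_{k\alpha})\circ H$ is symmetric in $j,k$.
Finally, take $K$ small and replace $H(x,\eta)$ by $H(\delta x,\eta)$. This replaces
$A$ by $A(\delta x,\eta,\la)$, which satisfies \eqref{adm} for small $\delta>0$.
\end{proof}

\section{Interior estimates}\label{sec4}

In sections~\ref{sec4}--\ref{sec6} we assume that $n\geq1$ and we fix a number
$q\in(d,\infty)$. The letter $C$ denotes constants depending only on $d$ and $q$.
The matrix $A$ is $\e$-admissible, where $\e\in(0,1)$ is decreased finitely many
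times in terms of these constants. We write $Zu=(Z_1u,\dots,Z_mu)$. For $a\in\cC^1$
and $u\in L^1_\loc$, the distribution $a\pd u$ is $\pd(au)-(\pd a)u$.

We use the following results.
\begin{enumerate}
\item[(a)] \emph{The Calder\'on-Zygmund inequality}~\cite[Chapter V]{Ah}. For
$u\in\cC_0^\infty(\cc)$ and $2\leq\kappa\leq q$, we have
$\|\pd_zu\|_{L^\kappa}\leq C\|\pd_{\ov z}u\|_{L^\kappa}$.
\item[(b)] \emph{Friedrichs' lemma}~\cite{Fr}, \cite[Lemma II.1]{DL}. Let $R$ be a
first-order system with $\cC^1$ coefficients in $B$, and let $1\leq\kappa<\infty$.
If $u$ has compact support in $B$ and $u,Ru\in L^\kappa$, then the mollifications
$u_\delta$ of $u$ satisfy $Ru_\delta\to Ru$ in $L^\kappa$.
\item[(c)] \emph{The Sobolev embeddings}~\cite[Chapter 7]{GT}. On a ball in $\rr^d$,
$W^{1,\kappa}\subset L^{\kappa'}$ if $1/\kappa'>1/\kappa-1/d$, and
$W^{k+1,q}\subset\cC^{k+\beta}$ if $0\leq\beta<1-d/q$.
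\end{enumerate}

Applying (a) in each variable $z_\alpha$ gives
$\|\nabla u\|_{L^\kappa}\leq C\|Z^0u\|_{L^\kappa}$ for $u\in\cC_0^\infty(B)$. Since
$|Zu-Z^0u|\leq C\e|\nabla u|$, for small $\e$ we obtain
\begin{equation}\label{cz}
\|\nabla u\|_{L^\kappa}\leq C\|Zu\|_{L^\kappa},\qquad2\leq\kappa\leq q.
\end{equation}
By (b), this holds whenever $u$ has compact support in $B$ and $u,Zu\in L^\kappa$.

\begin{lemma}\label{interior}
Let $k\in\nn$ and $A\in\cC^k(\ov B)$. If $u\in L^2_\loc(B)$ and
$Zu\in W^{k,q}_\loc(B)$, then $u\in W^{k+1,q}_\loc(B)$. For $0<a<b<1$,
\[
\|u\|_{W^{k+1,q}(B_a)}\leq C'\bigl(\|Zu\|_{W^{k,q}(B_b)}+\|u\|_{L^2(B_b)}\bigr),
\]
where $C'$ depends only on $d,q,k,a,b$ and a bound for the $\cC^k$ norm of $A$.
\end{lemma}

\begin{proof}
Apply \eqref{cz} to the product of $u$ and a cutoff function. If
$u,Zu\in L^\kappa$ on a ball, we find that $u\in W^{1,\kappa}$ on any smaller
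concentric ball, with an estimate. By (c), finitely many such steps raise $\kappa$
from $2$ to $q$. This is the case $k=0$. If $k\geq1$, then $u\in W^{k,q}_\loc$ by
induction. For a derivative $\pd^k$ of order $k$, the difference
$Z\pd^ku-\pd^kZu$ is a sum of products of derivatives of $A$ and of $u$, each of
order at most $k$. So the case $k=0$ applies to $\pd^ku$.
\end{proof}

\section{A first-order system with weights}\label{sec5}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of
$L^2(B)$. Put
\[
\rho=1-|x|^2,\qquad\var=\tfrac13\rho^{-3},\qquad\text{so that}\quad
|\nabla\var|\leq2\rho^{-4},
\]
and define
\[
P_j=e^{-\var}Z_je^{\var}=Z_j+(Z_j\var),\qquad Q_j=-\ov Z_j+(\ov Z_j\var).
\]
The formal adjoint of $P_j$ is $Q_j+c_j$, where $c_j=-\operatorname{div}\ov Z_j$ is
continuous and $|c_j|\leq C\e$. For a function $u$ and for $v=(v_1,\dots,v_m)$, set
\[
Pu=(P_ju)_j,\quad Qv=\sum_jQ_jv_j,\quad P^*v=Qv+c\cdot v,\quad
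\cD v=(P_jv_k-P_kv_j)_{j<k}.
\]
With $u=e^{-\var}f$, $v=e^{-\var}g$ and $h=e^{-\var}z_\alpha$, the system in the
introduction reads
\begin{equation}\label{system}
u+Qv=h,\qquad Pu=0,\qquad\cD v=0.
\end{equation}
To balance the weights we write
\[
\om=(u,\rho^{-2}v),\qquad\cL\om=(u+Qv,\ \rho^2Pu,\ \cD v).
\]
Regarded as an operator on $\om$, $\cL$ has first-order coefficients of size
$O(\rho^2)$ and zero-order coefficients of size $O(\rho^{-2})$. They are real-affine
functions of the value $A(x)$. No derivative of $A$ occurs, because we have used $Q$
in place of $P^*$.

\begin{lemma}\label{basic}
For $\om\in\cC_0^\infty(B)$,
\begin{equation}\label{est0}
\|\om\|+\|\rho^4\nabla\om\|\leq C\|\cL\om\|.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\cC_0^\infty(B)$, apply \eqref{cz} with $\kappa=2$ to $\rho^2w$. This gives
\begin{equation}\label{grad}
\|\rho^2\nabla w\|\leq C(\|Pw\|+\|\rho^{-2}w\|).
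\end{equation}

We first estimate $v$. We have $[P_k,Q_j]=[\ov Z_j,Z_k]+\var_{jk}$, where
$[\ov Z_j,Z_k]$ is a vector field with continuous coefficients bounded by $C\e$, and
\[
\var_{jk}=(Z_k\ov Z_j+\ov Z_jZ_k)\var
=8\rho^{-5}(\ov Z_j\rho)(Z_k\rho)+\rho^{-4}(Z_k\ov Z_j+\ov Z_jZ_k)|x|^2.
\]
The first term on the right is a positive semidefinite matrix. The Hermitian matrix
$(Z_k\ov Z_j+\ov Z_jZ_k)|x|^2$ differs by at most $C\e$ from its value for $A=0$,
which is diagonal with entries $2$ and $4$. Hence
$\sum\var_{jk}v_j\ov v_k\geq\rho^{-4}|v|^2$.

Write $\|Pv\|^2=\sum_{j,k}\|P_jv_k\|^2$. Expanding the squares, and integrating by
parts, we get
\begin{align*}
\|\cD v\|^2+\|Qv\|^2&=\|Pv\|^2+\sum_{j,k}\bigl\{(Q_jv_j,Q_kv_k)-(P_kv_j,P_jv_k)\bigr\},\\
([P_k,Q_j]v_j,v_k)&=(Q_jv_j,(Q_k+c_k)v_k)-(P_kv_j,(P_j-\ov c_j)v_k).
\end{align*}
It follows that
\[
\|Pv\|^2+\|\rho^{-2}v\|^2\leq\|\cD v\|^2+\|Qv\|^2
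+C\e\bigl(\|Qv\|+\|Pv\|+\|\rho^2\nabla v\|\bigr)\|\rho^{-2}v\|.
\]
We use \eqref{grad} for each $v_k$ and absorb the last term. The result is
\begin{equation}\label{estv}
\|\rho^{-2}v\|+\|\rho^2\nabla v\|\leq C(\|\cD v\|+\|Qv\|).
\end{equation}

Next, since $(u,Qv)=(Pu,v)-(u,c\cdot v)$,
\[
\|u\|^2+\|Qv\|^2=\|u+Qv\|^2-2\RE(\rho^2Pu,\rho^{-2}v)+2\RE(u,c\cdot v).
\]
Together with \eqref{estv}, this yields
\[
\|\om\|^2\leq C\bigl(\|\cL\om\|^2+\|\cL\om\|\,\|\om\|+\e\|\om\|^2\bigr).
\]
Thus $\|\om\|\leq C\|\cL\om\|$, and so also
$\|Qv\|\leq\|u+Qv\|+\|u\|\leq C\|\cL\om\|$. The bound for $\rho^4\nabla\om$ now
follows from \eqref{estv} and from \eqref{grad} with $w=\rho^2u$.
\end{proof}

We now remove the restriction on the support and insert arbitrary powers of $\rho$.
This requires no further decrease of $\e$.

\begin{lemma}\label{decay}
Let $\nu\in\nn$. If $u,v\in L^2(B)$ and $\rho^{-\nu}\cL\om\in L^2(B)$, then
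\[
\|\rho^{-\nu}\om\|+\|\rho^{4-\nu}\nabla\om\|\leq C_\nu\|\rho^{-\nu}\cL\om\|,
\]
where $C_\nu$ depends only on $d,q,\nu$.
\end{lemma}

\begin{proof}
Let $\chi\in\cC_0^\infty(B)$. We have
$|\cL(\chi\om)-\chi\cL\om|\leq C\rho^2|\nabla\chi||\om|$. By Friedrichs' lemma,
\eqref{est0} applies to $\chi\om$, and therefore
\[
\|\chi\om\|+\|\chi\rho^4\nabla\om\|\leq
C\bigl(\|\chi\cL\om\|+\|\rho^2|\nabla\chi|\,\om\|\bigr).
\]
Let $-1\leq k\leq\nu$ and suppose that $\rho^{1-k}\om\in L^2$. Take
$\chi=\rho^{-k}\chi_0(\rho/\delta)$, where $\chi_0\colon\rr\to[0,1]$ is smooth,
vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then
\[
\rho^2|\nabla\chi|\leq C\rho^{1-k}\bigl(|k|+\mathbf 1_{\{\rho\leq2\delta\}}\bigr).
\]
Letting $\delta\to0$, by Fatou's lemma and dominated convergence we obtain
\[
\|\rho^{-k}\om\|+\|\rho^{4-k}\nabla\om\|\leq
C\bigl(\|\rho^{-k}\cL\om\|+|k|\,\|\rho^{1-k}\om\|\bigr).
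\]
Since $\rho^2\om\in L^2$, we may take $k=-1$ and conclude that $\om\in L^2$. We may
then take $k=0$, for which the last term vanishes. Taking $k=1,\dots,\nu$ in turn
proves the lemma.
\end{proof}

So far we have not used that the $Z_j$ commute. This is needed only for existence.

\begin{lemma}\label{exist}
For each $h\in L^2(B)$, the system \eqref{system} has a unique solution with
$u,v\in L^2(B)$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{decay}. Let $\mathcal N$ be the closed subspace
of $L^2(B;\cc^m)$ defined by $\cD v=0$, and let
$\mathcal H=\{v\in\mathcal N\colon Qv\in L^2\}$. Lemma~\ref{decay}, with $u=0$ and
$\nu=0$, gives $\|v\|\leq C\|Qv\|$ on $\mathcal H$. Hence $\mathcal H$ is a Hilbert
space with the norm $\|Qv\|$, and for small $\e$ the form
\[
(Qv,P^*w)=(Qv,Qw)+(Qv,c\cdot w)
\]
is bounded and coercive on it. By the Lax-Milgram lemma there is $v\in\mathcal H$
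such that $u:=h-Qv$ is orthogonal to $P^*w$ for every $w\in\mathcal H$.

It remains to show that $Pu=0$. Let $\phi\in\cC_0^\infty(B;\cc^m)$ and let $w$ be
its orthogonal projection on $\mathcal N$. As the $P_j$ commute,
$P\psi\in\mathcal N$ for all $\psi\in\cC_0^\infty(B)$. Thus
$(w,P\psi)=(\phi,P\psi)$, which means that $P^*w=P^*\phi$ as distributions. In
particular $Qw=P^*\phi-c\cdot w\in L^2$, so $w\in\mathcal H$. Therefore
$(u,P^*\phi)=(u,P^*w)=0$.
\end{proof}

\section{The proof for a family of elliptic structures}\label{sec6}

The $Z_j$ and their conjugates span the complexified tangent bundle of $B$; that is,
they define an elliptic structure. We now construct its first integrals.

\begin{prop}\label{elliptic}
There is $\e=\e(d,q)>0$ such that one can assign to each $\e$-admissible $A$ a map
$f_A\in\cC^1(\ov B_{1/2};\cc^n)$ with the following properties.
\begin{enumerate}
\item[(i)] $Zf_A=0$, and the differential of $f_A-z$ has norm at most $1/2$.
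\item[(ii)] Let $r\geq1$, $s\geq0$ and $\{r\}<1-d/q$. Suppose that
$A\in\cC^{r,s}(\ov B\times K)$ and that $A_\mu=A(\cdot,\mu)$ is $\e$-admissible for
each $\mu=(\eta,\la)\in K\times I$. Then $f(x,\mu)=f_{A_\mu}(x)$ belongs to
$\cC^{r,s}(\ov B_{1/2}\times K)$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat one component at a time. Fix $\alpha$, let $(u,v)$ solve \eqref{system}
with $h=e^{-\var}z_\alpha$, and define the $\alpha$th component of $f_A$ to be
$f=e^\var u\in L^2_\loc(B)$.

(i) We have $Zf=e^\var Pu=0$. The operator $\cL$ maps $(u-h,\rho^{-2}v)$ to
$(0,-\rho^2Ph,0)$, and $P_jh=e^{-\var}A_{j\alpha}$. So Lemma~\ref{decay} gives
$\|u-h\|\leq C\e$, whence $\|f-z_\alpha\|_{L^2(B_{3/4})}\leq C\e$. Moreover
$Z_j(f-z_\alpha)=-A_{j\alpha}$. By Lemma~\ref{interior} with $k=1$ and the Sobolev
embedding, the $\cC^1(\ov B_{1/2})$ norm of $f-z_\alpha$ is at most $C\e$. A last
decrease of $\e$ gives (i).

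(ii) We apply Lemma~\ref{linear} twice, with vector or matrix valued functions as
appropriate. First take $T(A)=\cL$ and
\[
Y=\cC^0(\ov B),\qquad E'=\bigcap_{\nu\in\nn}\rho^\nu L^2(B),\qquad
E=\{\om\in E'\colon\nabla\om\in E'\},
\]
with the seminorms $\|\rho^{-\nu}\om\|$ on $E'$ and
$\|\rho^{-\nu}\om\|+\|\rho^{-\nu}\nabla\om\|$ on $E$. The coefficients of $\cL$ are
affine in $A(x)$ and grow at most like $\rho^{-2}$, so $T$ has the required form. By
\eqref{split}, $A\in\cC^{r,s}(K;Y)$. The right side $(h,0,0)$ is independent of
$\mu$, and it lies in $E'$ because $e^{-\var}$ decays faster than every power of
$\rho$. Lemma~\ref{decay} shows both that $\om_\mu\in E$ and that \eqref{below}
holds. Hence $\om\in\cC^{r,s}(K;E)$, and in particular
\begin{equation}\label{fL2}
f\in\cC^{r,s}(K;L^2_\loc(B)).
\end{equation}

Now fix an integer $k$ with $0\leq k\leq r$. Take $T(A)w=(Zw,w)$ and
\[
Y=\cC^k(\ov B),\qquad E'=W^{k,q}_\loc(B)\times L^2_\loc(B),\qquad
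E=W^{k+1,q}_\loc(B).
\]
By \eqref{split} and \eqref{fL2}, both $A_\mu$ and $T(A_\mu)f_\mu=(0,f_\mu)$ are of
class $\cC^{r-k,s}$ in $\mu$. Lemma~\ref{interior} shows that $f_\mu\in E$ and that
\eqref{below} holds. Hence $f\in\cC^{r-k,s}(K;E)$, and by the Sobolev embedding
\[
f\in\cC^{r-k,s}\bigl(K;\cC^{k+\{r\}}(\ov B_{1/2})\bigr).
\]
Thus $\pd_x^k\pd_\eta^i\pd_\la^jf$ is continuous when $k+i+j\leq r$ and $j\leq s$,
and it satisfies uniform H\"older conditions with exponent $\{r\}$ in $(x,\eta)$ and
$\{s\}$ in $\la$. Since $k$ was arbitrary, (ii) follows.
\end{proof}

\section{The proof for a family of Levi-flat structures}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $r<\infty$. If $n=0$, then $F^\la=(H^\la)^{-1}$ from
Proposition~\ref{reduce} is the required family. If $n\geq1$, choose $q$ with
$1-d/q>\{r\}$. Apply Proposition~\ref{reduce} with the $\e$ of
Proposition~\ref{elliptic}, and let $f(x,\eta,\la)$ be the resulting first
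integrals. Define
\[
G^\la(z,t,\eta)=(f(z,t,\eta,\la),t,\eta),\qquad F^\la=G^\la\circ(H^\la)^{-1}.
\]
For fixed $\eta$ and $\la$, the differential of $x\mapsto(f,t)$ is within $1/2$ of
the identity on the convex set $B_{1/2}$. So $G^\la$ is injective on
$B_{1/2}\times K$ and has an invertible differential. By Lemma~\ref{chain},
$\{F^\la\}$ is a $\cC^{r,s}$ family of diffeomorphisms on a small closed ball
centered at $p$. The $Z_j$ annihilate $f$ and $\eta$, so $dz$ and $d\xi$ annihilate
$F^\la_*S^\la$. Thus $F^\la_*S^\la$ is contained in the span of \eqref{model}, and
the two bundles have the same rank.

This construction depends on $r,s$ only through $q$, and the condition on $q$
involves only $\{r\}$. On a closed ball we have
\[
\cC^{\infty,s}=\bigcap_{k\geq1}\cC^{s+k,s}\quad(s<\infty),\qquad
\cC^{\infty,\infty}=\bigcap_{k\geq1}\cC^{k,k}.
\]
When $r=\infty$, we therefore choose $q$ with $1-d/q>\{s\}$. The same $U$ and
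$\{F^\la\}$ then serve for every $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gong}]
The first assertion is Theorem~\ref{main} for the exponents $(r,0)$. In each of the
cases (i)--(iii), condition \eqref{rs} holds, so we obtain
$\{F^\la\}\in\cC^{r,s}(\ov U)$. This space is contained in $\cC^{r_-,s}$ in case
(ii) and in $\cC^{r_-,s_-}$ in case (iii).
\end{proof}

\begin{rem}\label{minus}
In~\cite{Go}, $\cC^{r_-,s_-}$ is written as the intersection of the spaces
$\cC^{a,b}$ with $a<r$ and $b<s$. These spaces are not nested when $b$ crosses an
integer, and the interpolation argument in~\cite[section 8]{Go} concerns $a,b$ close
to $r,s$. We have adopted that reading, since (iii) is false otherwise. To see this,
let $1<r=s<2$ and let $S^\la$ be spanned by $\pd_t+|\xi_2+\la|^r\pd_{\xi_1}$ in
$\rr^3$. Near $0$, the last two components of $F^\la$ have the form
$g^\la(\xi_1-t|\xi_2+\la|^r,\xi_2)$ with $\pd_{\xi_1}g^\la\neq0$. Suppose that
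$F\in\cC^{a,b}$ with $2-1/r<a<r$ and $r-1<b<1$. Then their $\xi_2$-derivative at
$(t,0,0)$ equals
\[
\pd_{\xi_2}g^0(0)-tr\la^{r-1}\pd_{\xi_1}g^0(0)+o(\la^{r-1}),
\]
which for $t\neq0$ is not H\"older continuous of exponent $b$ in $\la$.
\end{rem}

\appendix

\section{Compositions and flows with parameter}

\begin{proof}[Proof of Lemma~\ref{chain}]
(i) Write $u\circ G$ for $u(G(y,\la),\la)$. We prove a slightly stronger statement.
Let $a,b\geq0$ with $r-a\in\nn$ and $s-b\in\nn$. Suppose that $G$ is uniformly
Lipschitz in $y$, and also in $\la$ if $s\geq1$; this is automatic when
$G\in\cC^{r,s}$. Then
\begin{equation}\label{comp}
u,G\in\cC^{a,b}\quad\Longrightarrow\quad u\circ G\in\cC^{a,b}.
\end{equation}
For $a<1$, continuity and the H\"older condition in $y$ are clear. If $s\geq1$, an
increment $\tau$ of $\la$ changes $u\circ G$ by
$O(|\tau|^{\{r\}}+|\tau|^{\{s\}})$, which is $O(|\tau|^{\{s\}})$ by \eqref{rs}. For
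$a\geq1$ we have
\[
\pd_y(u\circ G)=(\pd_yu\circ G)\,\pd_yG,\qquad
\pd_\la(u\circ G)=(\pd_yu\circ G)\,\pd_\la G+\pd_\la u\circ G,
\]
the second formula being used only if $b\geq1$. So \eqref{comp} follows from
\eqref{rec} by induction on $[a]$. The same argument applies when $G$ depends on a
further variable $\theta\in[0,1]$ in which no derivatives are taken, continuity
being joint and the Lipschitz and H\"older conditions being uniform in $\theta$.

(ii) Let $\gamma(\theta,y,\la)$ be the integral curve with $\gamma(0)=y$. We regard
$\gamma$ as a map from $K\times I$ to $E=\cC^0([0,1])$. By the classical theorems on
initial values and parameters~\cite[Chapter V]{Har}, $\gamma$ and $\pd_y\gamma$ are
continuous, and so is $\pd_\la\gamma$ if $s\geq1$. These derivatives satisfy the
variational equations
\[
T(A)\pd_y\gamma=\operatorname{Id},\qquad
T(A)\pd_\la\gamma=\int_0^\theta\pd_\la V\circ\gamma\,d\theta',
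\]
where
\[
A=\pd_yV\circ\gamma,\qquad(T(A)w)(\theta)=w(\theta)-\int_0^\theta Aw\,d\theta'.
\]
In particular $\gamma$ has the Lipschitz property required for \eqref{comp}, and
$\gamma\in\cC^{\{r\},s}(K;E)$. Gronwall's inequality gives \eqref{below}, with
supremum norms on $E$, $E'$ and $Y$.

Suppose that $\gamma\in\cC^{a,s}$, where $r-a$ is a positive integer. By
\eqref{comp}, $A\in\cC^{a,s}$ and, if $s\geq1$,
$\pd_\la V\circ\gamma\in\cC^{a,s-1}$. Lemma~\ref{linear} gives
$\pd_y\gamma\in\cC^{a,s}$ and, if $s\geq1$, $\pd_\la\gamma\in\cC^{a,s-1}$. Thus
$\gamma\in\cC^{a+1,s}$ by \eqref{rec}. After $[r]$ steps we have
$\gamma\in\cC^{r,s}(K;E)$, and we evaluate at $\theta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Mathematical Notes 29, Princeton University Press,
1982.

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed.,
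University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable
metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of
the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{Ch} B.-Y. Chen, \emph{Parameter dependence of the Bergman kernels},
arXiv:1506.01146.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations,
transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem
for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983), 593--618.

\bibitem{Fr} K. O. Friedrichs, \emph{The identity of weak and strong extensions of
differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

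\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, 2001.

\bibitem{Go} X. Gong, \emph{A Frobenius-Nirenberg theorem with parameter}, J. Reine
Angew. Math. \textbf{759} (2020), 101--159; arXiv:1611.03939.

\bibitem{Ha} R. S. Hamilton, \emph{Deformation of complex structures on manifolds
with boundary. I: The stable case}, J. Differential Geometry \textbf{12} (1977),
1--45.

\bibitem{Har} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HT} C. D. Hill and M. Taylor, \emph{The complex Frobenius theorem for rough
involutive structures}, Trans. Amer. Math. Soc. \textbf{359} (2007), 293--322.

\bibitem{Ho1} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\ov\pd$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Ho2} L. H\"ormander, \emph{The Frobenius-Nirenberg theorem}, Ark. Mat.
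\textbf{5} (1965), 425--432.

\bibitem{Ma} B. Malgrange, \emph{Sur l'int\'egrabilit\'e des structures
presque-complexes}, Symposia Mathematica, Vol. II, Academic Press, 1969, 289--296.

\bibitem{MX} G. Marinescu and X. Xing, \emph{Parameter dependence of weighted
Bergman kernels beyond smoothness}, arXiv:2609.24258.

\bibitem{Ne} F. Nevanlinna and R. Nevanlinna, \emph{Absolute analysis}, Springer,
1973.

\bibitem{NN} A. Newlander and L. Nirenberg, \emph{Complex analytic coordinates in
almost complex manifolds}, Ann. of Math. (2) \textbf{65} (1957), 391--404.

\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in
almost-complex and complex manifolds}, Ann. of Math. (2) \textbf{77} (1963),
424--489.

\bibitem{Ni} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic
Functions I, Institute for Advanced Study, Princeton, 1957, 172--189.

\bibitem{St} B. Street, \emph{Sharp regularity for the integrability of elliptic
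structures}, J. Funct. Anal. \textbf{278} (2020), 108290.

\bibitem{Up} P. Upadrashta, \emph{Uniform compactness in a family of
$\ov\pd$-Neumann problems}, arXiv:2611.20249.

\bibitem{We} S. M. Webster, \emph{A new proof of the Newlander-Nirenberg theorem},
Math. Z. \textbf{201} (1989), 303--316.

\bibitem{Ya} L. Yao, \emph{Sharp H\"older regularity for Nirenberg's complex
Frobenius theorem}, arXiv:2202.07729.

\bibitem{Ya2} L. Yao, \emph{On rough Frobenius-type theorems and their H\"older
estimates}, Ph.D. thesis, University of Wisconsin-Madison, 2022; arXiv:2210.09143.

\end{thebibliography}

\end{document}
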